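\documentclass{llncs}

\usepackage{proof}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\enc[2]{\{#1\}_{#2}}
\newcommand\spr[2]{\langle #1, #2 \rangle}
\newcommand\pub[1]{\mathsf{pub}(#1)}
\newcommand\sign[2]{\mathsf{sign}(#1,#2)}
\newcommand\blind[2]{\mathsf{blind}(#1,#2)}
\def\pubsym{\mathsf{pub}}
\def\encsym{\mathsf{enc}}
\def\signsym{\mathsf{sign}}
\def\blindsym{\mathsf{blind}}
\def\Zset{\mathbb{Z}}
\def\spn{\mathrm{span}}
\def\Ascr{\mathcal{A}}
\def\Bscr{\mathcal{B}}
\def\Lscr{\mathcal{L}}
\def\Mscr{\mathcal{M}}
\def\Nscr{\mathcal{N}}

\begin{document}
\pagestyle{plain}

\title{A Local Proof System for Intruder Theories\\ with Homomorphic Encryption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study intruder deduction, the question of whether a message $M$ can be
derived from a finite set of messages $\Gamma$, when cryptographic
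constructors distribute over a group operation. Tiu and Gor\'e reduced
intruder deduction with blind signatures and disjoint AC-convergent theories,
in polynomial time, to elementary deduction in the individual theories. They
required that no equation mention a constructor, and left homomorphic
encryption open. We prove that the polynomial reduction still holds when any
of encryption, signing and blinding distribute over exclusive-or, or over an
Abelian group of any finite exponent. In particular, deduction for
exclusive-or with distributive encryption is in \textsc{ptime}. This was
previously known only for sums of at most two terms. The proof uses a local
proof system in which the left-hand side of a sequent is a subgroup. We also
show that finite exponent is necessary unless $\mathrm{P}=\mathrm{NP}$: over
unrestricted Abelian groups, one distributive constructor and two keys make
the problem coNP-hard. For that case we give an exponential time upper bound.
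\end{abstract}

\section{Introduction}

The symbolic analysis of a security protocol starts from a description of
what an attacker can compute. Since Dolev and Yao~\cite{DY83}, this
description has usually been a set of inference rules over terms. The first
algorithmic question about such rules is the {\em intruder deduction problem}:
given a finite set $\Gamma$ of observed messages and a message $M$, is
$\Gamma \vdash M$ derivable? Concrete operators satisfy algebraic laws which
attacks can exploit~\cite{CDL06}, so the rules are read modulo an equational
theory.

Tiu and Gor\'e~\cite{TG09} proved a general theorem about this problem. Their
intruder has rules for pairing, encryption and blind signatures, and works
modulo a disjoint union of theories that are convergent modulo associativity
and commutativity (AC). They showed that deduction reduces in polynomial time
to {\em elementary deduction} in each theory, that is, to deciding whether a
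message can be obtained using the symbols of that theory alone. The theorem
assumes that the constructors do not occur in the equations. This excludes the
homomorphic law
$$
\enc{x+y}{z} \approx \enc{x}{z} + \enc{y}{z},
$$
which they name as a natural open case. The journal version~\cite{TGD10} keeps
the assumption. Even for this law together with exclusive-or and nothing else,
no polynomial algorithm appears to be known. Lafourcade, Lugiez and
Treinen~\cite{LLT07} proved decidability, for exclusive-or and for Abelian
groups, but obtained polynomial time only in the {\em binary} case, in which
sums have at most two summands.

The difficulty is that ciphertexts can be assembled from pieces of different
messages. Let $+$ be exclusive-or and let
$$
\Gamma = \{\, k,\ \ \enc a k + c,\ \ \enc b k + c,\ \ a+d,\ \ b+d+e \,\}.
$$
Adding the second and third messages gives $\enc{a+b}{k}$, and the intruder
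continues with
$$
\infer{\Gamma \vdash a+b}{\Gamma \vdash \enc{a+b}{k} & \Gamma \vdash k}
$$
after which two more additions give $e$. Neither the ciphertext nor the
plaintext in this step is a subterm of the input. One can allow all sums of
subterms in derivations, but there are exponentially many of them. Our
approach is to treat these sums collectively. The left-hand side of a sequent
will be a subgroup of a group with polynomially many generators, and a single
rule application will encrypt or decrypt a whole subgroup.

We prove two results. The first extends the theorem of Tiu and Gor\'e to
distributive constructors. Let $+$ be an Abelian group operation of finite
exponent $m$, let any subset of encryption, signing and blinding distribute
over it, and add any disjoint AC-convergent theories $E_1,\ldots,E_n$. Then
intruder deduction reduces to elementary deduction in $E_1,\ldots,E_n$, in time
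polynomial in the size of the input and in $\log m$
(Theorem~\ref{thm:main}). No oracle is needed for the part of the theory that
involves distributivity. In particular, the exclusive-or problem
of~\cite{LLT07} is in \textsc{ptime} for arbitrary sums.

The second result shows that the hypothesis on the exponent is needed. Over
unrestricted Abelian groups, deduction is coNP-hard as soon as one constructor
distributes (Theorem~\ref{thm:hard}), although elementary deduction for Abelian
groups is only a system of linear equations. Sums of three terms suffice, so
the polynomial algorithm for the binary case does not extend by even one
summand unless $\mathrm{P}=\mathrm{NP}$. Our proof system remains complete in
this case and yields an exponential time bound (Theorem~\ref{thm:exp}).

Section~\ref{sec:intruder} defines the messages and the deduction rules.
Section~\ref{sec:local} proves the locality theorem on which the upper bounds
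rest. Section~\ref{sec:linear} turns it into a linear proof system and derives
the polynomial reduction. Section~\ref{sec:ag} treats unrestricted Abelian
groups, Section~\ref{sec:examples} applies the results to particular theories,
and Section~\ref{sec:rel} compares them with earlier work. Full proofs are in
the appendix.

\section{Intruder deduction with distributive constructors}
\label{sec:intruder}

Ground terms are built from a countable set of names and three kinds of
function symbols.

The {\em constructors} are those of~\cite{TG09}: the unary symbol $\pubsym$,
and the binary symbols $\spr{.}{.}$, $\encsym$, $\signsym$ and $\blindsym$. We
write $\enc X K$ for $\encsym(X,K)$.

The {\em group symbols} are $+$, $-$ and $0$. Fix an integer $m$, where $m=0$
or $m \geq 2$, and let $G_m$ be the theory of Abelian groups with the
additional law $mx \approx 0$. Thus $G_2$ is exclusive-or and $G_0$ is the
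theory of all Abelian groups. We write $\Zset_m$ for $\Zset/m\Zset$, so that
$\Zset_0=\Zset$.

The remaining symbols come from finite signatures $\Sigma_1,\ldots,\Sigma_n$,
$n \geq 0$, which are disjoint from each other and from the symbols above.
Each $\Sigma_i$ carries a theory $E_i$, presented by a rewrite system $R_i$
that is convergent modulo AC of some of its binary symbols. As usual, the
variables on the right of a rewrite rule occur on its left.

Finally, fix a set $H \subseteq \{\encsym,\signsym,\blindsym\}$ of
{\em distributive} constructors. We work modulo
$$
E \;=\; G_m \;\cup\; \{\, f(x+y,z) \approx f(x,z)+f(y,z) \mid f \in H \,\}
\;\cup\; E_1 \cup \cdots \cup E_n .
$$
For $H=\emptyset$ this is the disjoint setting of~\cite{TG09}, with $G_m$ as
one of the constituent theories. We define normal forms directly, so we need
not assume that the union of the rewrite systems terminates.

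\begin{definition}
{\em Messages} and {\em atoms} are defined by simultaneous induction.
\begin{enumerate}
\item A message is a formal sum $c_1A_1+\cdots+c_kA_k$, $k \geq 0$, of distinct
atoms with nonzero coefficients in $\Zset_m$. The $A_j$ are the {\em atoms of}
the message. We identify $1A$ with $A$.
\item Names are atoms. For messages $X,Y$ and a binary constructor $f$, so are
$\pub X$ and $f(X,Y)$, provided that $X$ is an atom when $f \in H$.
\item A message is an {\em $i$-alien} unless it is an atom headed by a symbol of
$\Sigma_i$. Let $t$ be a non-variable $R_i$-normal term built from $\Sigma_i$
and variables, let $x_1,\ldots,x_k$ be its variables, and let $X_1,\ldots,X_k$
be distinct $i$-aliens. Then $t[X_1/x_1,\ldots,X_k/x_k]$ is an atom, considered
modulo AC. We call it an {\em $i$-atom}, with {\em $i$-factors}
$X_1,\ldots,X_k$.
\end{enumerate}
The only $i$-factor of an $i$-alien is that alien itself.
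\end{definition}

The set $\Mscr$ of messages is an algebra for the whole signature. For the
group symbols, it is the free $\Zset_m$-module on the atoms; we write
$\spn(\Delta)$ for the subgroup generated by $\Delta$. A constructor outside
$H$ forms the corresponding atom, and for $f \in H$ we put
$f(\sum_j c_jA_j,K)=\sum_j c_jf(A_j,K)$. A symbol of $\Sigma_i$ is applied by
regarding the $i$-aliens as variables and normalising with $R_i$. As a
$\Sigma_i$-algebra, $\Mscr$ is therefore the free $E_i$-algebra on the
$i$-aliens. We write $[\Delta]_i$ for the $\Sigma_i$-subalgebra generated by
$\Delta$. The following facts are immediate from these definitions.
\begin{description}
\item[M1] For a binary constructor $f$, we have $f(X,Y)=0$ if and only if
$f \in H$ and $X=0$. A nonzero message $f(X,Y)$ determines $f$, $X$ and $Y$.
\item[M2] Every map from the $i$-aliens to $\Mscr$ extends to a
$\Sigma_i$-endomorphism of $\Mscr$. Every $i$-factor of a member of
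$[\Delta]_i$ is an $i$-factor of a member of $\Delta$.
\end{description}

\paragraph{Natural deduction.}
Figure~\ref{fig:nat} shows the system $\Nscr$ of~\cite{TG09}, whose blind
signature rules come from~\cite{BC06}. For
$f \in \{\encsym,\signsym,\blindsym\}$ we write $K^f$ for the key that opens
$f(X,K)$. It is $\pub K$ if $f=\signsym$, and $K$ otherwise. The rules $f_I$
are the {\em introduction rules}; there is none for $\pubsym$. The rules $p_E$,
$f_E$ and $u_E$ are the {\em elimination rules}, and the first premise of such
a rule is its {\em major premise}. The {\em constructor rules} are the
elimination rules together with the introduction rules for binary
constructors.

\begin{figure}[t]
$$
\infer[id]{\Gamma \vdash X}{X \in \Gamma}
\qquad
\infer[\approx,\ X \approx_E Y]{\Gamma \vdash X}{\Gamma \vdash Y}
\qquad
\infer[p_E,\ j \in \{1,2\}]{\Gamma \vdash X_j}{\Gamma \vdash \spr{X_1}{X_2}}
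$$
$$
\infer[f_I,\ f \neq \pubsym]{\Gamma \vdash f(X_1,\ldots,X_k)}
{\Gamma \vdash X_1 & \cdots & \Gamma \vdash X_k}
$$
$$
\infer[f_E,\ f \in \{\encsym,\signsym,\blindsym\}]{\Gamma \vdash X}
{\Gamma \vdash f(X,K) & \Gamma \vdash K^f}
$$
$$
\infer[u_E]{\Gamma \vdash \sign X K}
{\Gamma \vdash \sign{\blind X R}{K} & \Gamma \vdash R}
$$
\caption{The natural deduction system $\Nscr$.}
\label{fig:nat}
\end{figure}

\begin{proposition}
\label{prop:model}
Two ground terms are equal modulo $E$ if and only if they have the same value
in $\Mscr$. A sequent $\Gamma \vdash M$ is derivable in $\Nscr$ if and only if
the value of $M$ lies in the least subset of $\Mscr$ that contains the values
of $\Gamma$ and is closed under the introduction and elimination rules.
\end{proposition}

From now on all rules are read in $\Mscr$, and we call the members of this
least subset {\em deducible from $\Gamma$}. As in~\cite{TG09}, the input
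sequent is in normal form and is given as a directed acyclic graph (DAG) in
which equal subterms are shared. A sum is stored as a list of atoms with
coefficients in binary. We write $s$ for the size of the input.

\begin{definition}
The {\em elementary deduction problem} for $E_i$ is to decide, for a finite set
$\Delta$ and a message $X$, whether $X \in [\Delta]_i$. We write this as
$\Delta \Vdash_{E_i} X$. Intruder deduction is {\em polynomially reducible} to
elementary deduction if it can be decided in polynomial time with oracles for
$\Vdash_{E_1},\ldots,\Vdash_{E_n}$.
\end{definition}

This is the elementary problem of~\cite{TG09}: it asks for a $\Sigma_i$-context
$C$ and $X_1,\ldots,X_k \in \Delta$ with $C[X_1,\ldots,X_k] \approx_E X$. By
freeness, the answer does not change when distinct $i$-factors are replaced by
distinct names. It is thus a question about $E_i$ alone.

\section{Locality for $\Nscr$}
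\label{sec:local}

We fix a sequent $\Gamma \vdash M$ and construct a finitely generated subgroup
of $\Mscr$ within which all deductions can be carried out.

\begin{definition}
The {\em components} of a message $X$ are: the atoms of $X$; the messages $Y$
and $Z$, if $X=f(Y,Z) \neq 0$ for a binary constructor $f$; the message $Y$, if
$X=\pub Y$; and the $i$-factors of $X$, if $X$ is an $i$-atom. Let $T$ be the
least set that contains $\Gamma \cup \{M,0\}$ and is closed under components.
Put
$$
U = T \cup \{\sign X K \mid X,K \in T\}, \qquad
W = \spn(T), \qquad V = \spn(U).
$$
\end{definition}

The second clause also applies to sums. For instance, if $\encsym \in H$ then
$a+b$ is a component of $\enc a k+\enc b k$. The extra signatures in $U$ make
room for the results of unblinding, as in the saturated set of~\cite{TG09}.

\begin{lemma}
\label{lm:sub}
\begin{enumerate}
\item $U$ is closed under components and is computable in time polynomial
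in~$s$.
\item A message lies in $V$ (respectively $W$) if and only if all its atoms lie
in $U$ (respectively $T$). Every atom in $U \setminus T$ is headed by
$\signsym$.
\item Let $f$ be a binary constructor and $0 \neq f(X,Y) \in V$. Then $Y \in T$
and $X \in W$. If $f \notin H$, then $X \in T$.
\item If $\signsym \in H$, $X \in W$ and $K \in T$, then $\sign X K \in V$.
\item If the major premise of an elimination rule lies in $V$, so does its
conclusion.
\end{enumerate}
\end{lemma}

\begin{definition}
A subgroup $L$ of $V$ is {\em saturated} if it satisfies the following
conditions.
\begin{description}
\item[S1] If $f$ is a binary constructor, $X,Y \in L$ and $f(X,Y) \in V$, then
$f(X,Y) \in L$.
\item[S2] $L$ is closed under the elimination rules.
\item[S3] $[L \cap U]_i \cap U \subseteq L$ for $1 \leq i \leq n$.
\end{description}
\end{definition}

We show that leaving $V$ and coming back gains nothing over a saturated $L$.
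For this we describe in stages what can be built from $L$. Let $L_0=L$. Let
$P_d$ consist of all $f(X,Y)$ with $f$ a binary constructor and $X,Y \in L_d$,
together with all $i$-atoms in $[L_d]_i$, for $1 \leq i \leq n$. Put
$$
L_{d+1} = L + \spn(P_d), \qquad L^* = \textstyle\bigcup_{d \geq 0} L_d .
$$
By induction on $d$, the subgroups $L_d$ form an increasing chain.

\begin{lemma}
\label{lm:intro}
If $L$ is saturated, then $L^*$ is closed under the introduction rules and
$L^* \cap V = L$.
\end{lemma}

The reason is that encryptions under different keys involve different atoms,
and so cannot cancel each other. Consider a sum
$\ell+\enc{X_1}{K_1}+\cdots+\enc{X_k}{K_k}$ with $\ell \in L$ and $X_j,K_j \in
L_d$. By distributivity we may assume that the keys are distinct. If the sum
lies in $V$, then so does each $\enc{X_j}{K_j}$. If this summand is nonzero,
then $X_j$ and $K_j$ lie in $V$, hence in $L$ by induction, and {\bf S1}
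applies. The theories $E_i$ are handled by variable
abstraction~\cite{SS89,BS96}, in the form of {\bf M2}.

\begin{lemma}
\label{lm:elim}
If $L$ is saturated, then $L^*$ is closed under the elimination rules.
\end{lemma}

This lemma plays the part that cut elimination plays in~\cite{TG09}. A
ciphertext in $L^*$ need not belong to $L$, and need not have been made by the
intruder. It is, however, the sum of one ciphertext of each kind under the same
key, and the two can be opened separately. The delicate case is $u_E$ with a
distributive signature, because the two summands need not be signatures of
blinded messages. We then have to move a part of one summand into the other.

\begin{theorem}
\label{thm:local}
If $L$ is saturated, then every message in $V$ that is deducible from $L$
belongs to $L$.
\end{theorem}

\section{Linear derivations and decidability}
\label{sec:linear}

Theorem~\ref{thm:local} leads to the system $\Lscr$ of
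Figure~\ref{fig:linear}. Its sequents have the form $L \vdash M$, where $L$ is
a subgroup of $V$ and the goal $M$ never changes. Read upwards, the
{\em term rules} $lc$ and $le_i$ add one member of $U$ to $L$. The
{\em subgroup rules} $in$, $out$ and $unblind$ add a whole subgroup. By
Lemma~\ref{lm:sub}(5), the premises are again subgroups of $V$.

\begin{figure}[t]
$$
\infer[ax]{L \vdash M}{M \in L}
\qquad
\infer[le_i,\ X \in U,\ L \cap U \Vdash_{E_i} X]{L \vdash M}
{L+\spn\{X\} \vdash M}
$$
$$
\infer[lc,\ \begin{array}{l}
X \in U \mbox{ is the conclusion of a constructor rule}\\
\mbox{whose premises lie in } L \cap U
\end{array}]{L \vdash M}{L+\spn\{X\} \vdash M}
$$
$$
\infer[in,\ f \in H,\ K \in L \cap T]{L \vdash M}
{L+(\{f(X,K) \mid X \in L\} \cap V) \vdash M}
$$
$$
\infer[out,\ f \in H,\ K \in T,\ K^f \in L]{L \vdash M}
{L+\{X \mid f(X,K) \in L\} \vdash M}
$$
$$
\infer[unblind]{L \vdash M}
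{L+\{\sign X K \mid \sign{\blind X R}{K} \in L\} \vdash M}
$$
\centerline{where, in $unblind$, $\signsym,\blindsym \in H$, $K \in T$ and
$R \in L \cap T$.}
\caption{The linear system $\Lscr$, whose antecedents are subgroups of $V$.}
\label{fig:linear}
\end{figure}

\begin{proposition}
\label{prop:linear}
Start with $L=\spn(\Gamma)$ and apply rules of $\Lscr$ upwards, in any order,
for as long as some rule strictly enlarges $L$. The process terminates, and the
final $L$ is the set of messages in $V$ that are deducible from $\Gamma$. Hence
$\Gamma \vdash M$ is derivable in $\Nscr$ if and only if
$\spn(\Gamma) \vdash M$ is derivable in $\Lscr$.
\end{proposition}

Let $q$ be the number of atoms in $U$, so that $V \cong \Zset_m^q$ with these
atoms as coordinates. The subgroup rules are then simple operations of linear
algebra.

\begin{lemma}
\label{lm:coord}
For each subgroup rule and each choice of its constructor and keys, one can
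compute in polynomial time a set $D$ of atoms in $U$ and an injection $\phi$
from $D$ to the atoms in $U$ such that the rule adds $\phi(L \cap \spn(D))$ to
$L$. Here $\phi$ is extended linearly.
\end{lemma}

For $m \geq 2$, a strictly increasing chain of subgroups of $\Zset_m^q$ has at
most $q\log_2 m$ steps. This bounds the length of derivations and gives our
main result.

\begin{theorem}
\label{thm:main}
Suppose that $m \geq 2$ or $H=\emptyset$. Then intruder deduction modulo $E$ is
polynomially reducible to elementary deduction in $E_1,\ldots,E_n$. The
reduction runs in time polynomial in $s$ and $\log(m+2)$, and makes at most
$n|U|(|U|+1)$ oracle calls, all on members of $U$.
\end{theorem}

\section{Abelian groups of unbounded exponent}
\label{sec:ag}

The case not covered by Theorem~\ref{thm:main} is $m=0$ and $H \neq \emptyset$.
Here a distributive constructor lets the intruder multiply coefficients. Write
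$X \sim Y$ if $X-Y$ is deducible, and let $\lambda$ be an additive map that the
intruder can apply. If $w' \sim c'w$ and $\lambda(w) \sim cw$, then
$\lambda(w') \sim cc'w$. A sequent can therefore simulate an arithmetic
circuit, and so describe integers with exponentially many digits.

By a {\em circuit} we mean a sequence of gates with integer values
$c_1,\ldots,c_r$, where $c_1=1$ and each later $c_j$ is specified to be
$c_k+c_l$, $c_k-c_l$ or $c_kc_l$ for some $k,l<j$. The next lemma is a variant
of Plaisted's hardness results for divisibility~\cite{Pl84}, and uses his idea
of encoding truth assignments by roots of unity. We include a proof of the form
we need.

\begin{lemma}
\label{lm:div}
Given a circuit and two of its gates $u,v$, with the promise that $c_v \geq 2$,
it is coNP-hard to decide whether $c_v$ divides $c_u$.
\end{lemma}

In simulating a circuit we must make sure that decryption gives nothing away.
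We do this by taking $\lambda$ to be the difference of two chains of
encryptions. Each chain can be modelled by an invertible matrix modulo $c_v$,
even when the multiplier is not invertible modulo $c_v$.

\begin{theorem}
\label{thm:hard}
Let $m=0$ and $f \in H$. For every choice of $E_1,\ldots,E_n$, intruder
deduction modulo $E$ is coNP-hard. This holds already for sequents written as
trees over names, $+$, $-$ and $f$, in which only two keys occur and every sum
has at most three summands.
\end{theorem}

Taking $n=0$, we see that Theorem~\ref{thm:main} fails for $m=0$ and every
nonempty $H$, unless $\mathrm{P}=\mathrm{NP}$. Proposition~\ref{prop:linear}
still applies, and we can bound the length of derivations by following the
determinant of the lattice $L$.

\begin{theorem}
\label{thm:exp}
For $m=0$ and any $H$, intruder deduction modulo $E$ is decidable in time
$2^{s^{O(1)}}$, with at most $n|U|(|U|+1)$ calls to elementary deduction on
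members of $U$.
\end{theorem}

\section{Some example theories}
\label{sec:examples}

\paragraph{Distributive encryption.}
The intruder of~\cite{LLT07} can pair, project, encrypt, decrypt and apply the
group operations, and encryption distributes over $+$. This is the case
$H=\{\encsym\}$ of $\Nscr$ without the symbols $\pubsym$, $\signsym$ and
$\blindsym$. Free function symbols may be added as a theory with no equations.

\begin{corollary}
\label{cor:llt}
For this intruder, and for arbitrary ground terms written as trees, deduction
is in \textsc{ptime} when $+$ is exclusive-or. It is coNP-hard and in
\textsc{exptime} when $+$ is an unrestricted Abelian group operation.
\end{corollary}

\paragraph{Homomorphic blind signatures.}
If $\signsym \in H$, the sum of two signatures under one key is a signature of
the sum. An intruder may then combine several signatures before unblinding the
result. For $n=0$ and any $m \geq 2$, Theorem~\ref{thm:main} gives a polynomial
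time procedure, whether or not blinding and encryption also distribute.

\paragraph{Several groups.}
Let the constructors distribute over exclusive-or, and let $E_1$ be a second,
disjoint theory of Abelian groups. Elementary deduction in $E_1$ asks whether a
system of linear equations has an integer solution. The combined problem is
therefore in \textsc{ptime}. If encryption distributes over the Abelian group
instead, Theorem~\ref{thm:hard} shows that the problem is coNP-hard.

\section{Conclusion and related work}
\label{sec:rel}

The polynomial reduction to elementary deduction survives distributivity of the
constructors over a group of finite exponent. Unless
$\mathrm{P}=\mathrm{NP}$, it does not survive distributivity over unrestricted
Abelian groups. In both cases the deduction rules are local in the same sense.
The difference lies in the length of chains of subgroups and the size of their
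generators.

The two closest works are those of Tiu and Gor\'e~\cite{TG09,TGD10} and of
Lafourcade, Lugiez and Treinen~\cite{LLT07}. From the former we take the
deduction rules, the notion of elementary deduction, the closure of the
subterms under signatures, and the plan of ending with a linear system. The
latter already uses $\Zset$-modules in its decidability proof, and treats the
binary case by prefix rewriting. Linear algebra is also the basis of the
polynomial procedures for exclusive-or~\cite{CKRT03} and of Delaune's
procedures for exclusive-or and Abelian groups with a single
homomorphism~\cite{Del06}. Distributive encryption differs from the last
setting in providing one homomorphism for each key. These do not commute, and
each becomes available only when its key has been deduced.
Theorem~\ref{thm:hard} shows that two of them already cause hardness over
$\Zset$.

With a fixed set of known keys and no other constructors, our problem is a
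membership problem for submodules of a free module over a free group ring. The
Schreier technique of Lewin~\cite{Lew69} and the Gr\"obner basis methods of
Rosenmann~\cite{Ros93} and of Madlener and Reinert~\cite{MR93} address that
problem. The absence of cancellation between different keys, which we use in
Lemma~\ref{lm:intro}, underlies those methods too. Locality as a route to
polynomial time is due to McAllester~\cite{McA93}.

General combination theorems for deduction are known for disjoint
theories~\cite{ACD07,CD12} and for theories that share
constructors~\cite{EMR17,BSEMR24}. They assume procedures for the theories
being combined, so they do not supply one for a group with distributive
encryption. Ayala-Rinc\'on, Fern\'andez and Nantes-Sobrinho~\cite{AFN13} decide
elementary deduction for locally stable theories with inverses, in time
polynomial in a saturated set that may itself be exponential. Other
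distributive laws are known to be much harder than the one in
Theorem~\ref{thm:main}. Deduction is \textsc{exptime}-complete for a theory in
which encryption distributes over blind pairs~\cite{BRS10}, and it is
\textsc{expspace}-hard for exclusive-or when distributive encryptions also
commute~\cite{Laf07}.

We have not determined the exact complexity for unrestricted Abelian groups,
where a gap remains between coNP-hardness and \textsc{exptime}. Our results
also concern only passive intruders. It would be interesting to know whether
sequents with subgroups as antecedents can be used to solve deducibility
constraints.

\newpage
\appendix

\section{Proofs}

\subsection{Proofs for Section~\ref{sec:intruder}}

\paragraph{\bf Proposition~\ref{prop:model}}
Equality modulo $E$ is equality of values in $\Mscr$, and derivability in
$\Nscr$ is deducibility in $\Mscr$.
\begin{proof}
The algebra $\Mscr$ satisfies $G_m$ because it is a $\Zset_m$-module, and
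satisfies distributivity by construction. It satisfies $E_i$ because its
$\Sigma_i$-reduct is the algebra of $R_i$-normal forms modulo AC, with the
$i$-aliens as variables. So $E$-equal terms have equal values.

Conversely, a message can be read as a term, uniquely up to $E$, and that term
has the message as its value. Each operation of $\Mscr$ obtains its result from
its arguments by equations of $E$. For $f \in H$ this uses $f(0,z) \approx 0$
and $f(-x,z) \approx -f(x,z)$, which follow from distributivity and the group
laws. By induction, every ground term is $E$-equal to its value. So terms with
equal values are $E$-equal.

Because of the rule $\approx$, derivability of a term now depends only on its
value. Since every message is a value, the instances of a rule in $\Mscr$ are
exactly the images of its instances on terms. The second claim follows by
induction on derivations, in each direction.
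\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:local}}

\paragraph{\bf Lemma~\ref{lm:sub}}
The sets $T$, $U$, $W$ and $V$ have properties (1)--(5).
\begin{proof}
(1) Let $X,K \in T$. The atoms of $\sign X K$ are that message itself if
$\signsym \notin H$, and otherwise the $\sign A K$ with $A$ an atom of $X$. In
both cases they lie in $U$. By {\bf M1}, its only other possible components are
$X$ and $K$. So $U$ is closed under components.

For the size, call the passage from $f(Y,K) \neq 0$ to $Y$, with $f \in H$,
{\em stripping}. By {\bf M1} a message can be stripped in at most one way.
Stripping reduces depth, so a node of the input DAG can be stripped at most $s$
times in succession. If the atoms of $f(Y,K)$ are nodes, then so are $K$ and
the atoms of $Y$. Hence $0$, the nodes and their iterated strippings form a set
closed under components. Therefore $|T|=O(s^2)$. Each member of $T$ is a sum of
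nodes whose coefficients occur in the input, and $T$ and $U$ can be listed in
polynomial time.

(2) This holds because $U$ and $T$ contain the atoms of their members, and by
the description of the atoms of $\sign X K$ just given.

(3) If an atom $f(X',Y')$ lies in $U$, then $X',Y' \in T$: either it lies in
$T$, or {\bf M1} and the definition of $U$ apply. If $f \notin H$, use this for
the atom $f(X,Y)$. If $f \in H$, use it for each atom $f(A,Y)$ of $f(X,Y)$, of
which there is at least one.

(4) This follows from linearity and (2).

(5) For $p_E$ and $f_E$, either the major premise is $0$ and so is the
conclusion, or (3) applies. For $u_E$, let the major premise be $\sign B K$
with $B=\blind X R$. If $B=0$, then $X=0$ and the conclusion equals the major
premise. Otherwise (3) gives $K \in T$ and $B \in W$, and then $X \in W$. If
$\signsym \in H$, use (4). If not, then $B \in T$ by (3), so its component $X$
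lies in $T$ and $\sign X K \in U$.
\qed
\end{proof}

For the rest of this subsection, $L$ is saturated. We partition the atoms into
{\em blocks}. For each $f \in H$ and each message $K$, the atoms $f(A,K)$ form
one block, denoted $(f,K)$. Every other atom forms a block by itself. We write
$X_b$ for the part of the sum $X$ that consists of atoms in the block $b$, and
say that $X$ is {\em supported on} $b$ if $X=X_b$. By Lemma~\ref{lm:sub}(2), a
message $X$ lies in $V$ if and only if every $X_b$ does, and likewise for $W$.
Each nonzero $f(X,Y)$, with $f$ a binary constructor, is supported on one
block. Hence so is each nonzero member of $P_d$.

\begin{lemma}[Standard form]
\label{lm:std}
Suppose that $P_d \cap V \subseteq L$. Let $X \in L_{d+1}$, and let $\Bscr$ be
the set of blocks $b$ with $X_b \notin V$. Then
$$
X = \ell + \sum_{b \in \Bscr} Z^b
$$
where $\ell \in L$ and, for each $b \in \Bscr$:
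\begin{itemize}
\item if $b=(f,K)$, then $K \in L_d$ and $Z^b=f(Y,K)$ for some $Y \in L_d$;
\item if $b=\{A\}$, then $A \in P_d$ and $Z^b$ is a multiple of $A$.
\end{itemize}
\end{lemma}
\begin{proof}
Write $X$ as a member of $L$ plus a linear combination of nonzero members of
$P_d$, and collect the latter by blocks into sums $Z^b$. By {\bf M1}, the
members collected for $b=(f,K)$ have the form $f(Y_j,K)$ with $Y_j,K \in L_d$.
As $L_d$ is a subgroup, $Z^b=f(Y,K)$ with $Y \in L_d$, and so $Z^b \in P_d$.
For $b=\{A\}$, the only member that can be collected is $A$.

Suppose that $0 \neq Z^b \in V$. In the first case
$Z^b \in P_d \cap V \subseteq L$. In the second case
$A \in P_d \cap V \subseteq L$, so again $Z^b \in L$. Move all such $Z^b$ into
$\ell$. Each remaining nonzero $Z^b$ lies outside $V$, while $\ell_b \in V$ for
all $b$. So the remaining blocks are exactly those with $X_b \notin V$.
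\qed
\end{proof}

\begin{lemma}
\label{lm:stages}
Let $\Ascr_{i,d}$ be the set of $i$-aliens in $L_d \setminus U$. For all
$d \geq 0$ and $1 \leq i \leq n$:
\begin{enumerate}
\item[(a)] $L_d \cap V = L$;
\item[(b)] $L_d \subseteq [(L \cap U) \cup \Ascr_{i,d}]_i$;
\item[(c)] $[L_d]_i \cap U \subseteq L$, and every $i$-alien in $[L_d]_i$
belongs to $L_d$;
\item[(d)] $P_d \cap V \subseteq L$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $d$. For $d=0$, (a) is trivial. Statement (b) holds because
an $i$-atom in $L$ lies in $U$, so that
$L \subseteq (L \cap U) \cup \Ascr_{i,0}$.

{\em Statement (b) implies (c).} By {\bf M2} there is a
$\Sigma_i$-endomorphism $\rho$ that fixes the $i$-aliens in $U$ and sends all
other $i$-aliens to $0$. The $i$-factors of members of $U$ lie in $U$, so
$\rho$ fixes $U$ pointwise. Since $0 \in L \cap U$, (b) gives
$\rho([L_d]_i) \subseteq [L \cap U]_i$. If $Z \in [L_d]_i \cap U$, then
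$Z=\rho(Z) \in [L \cap U]_i$, and $Z \in L$ by {\bf S3}. Now let
$Z \in [L_d]_i$ be an $i$-alien outside $U$. By (b) and {\bf M2}, it is an
$i$-factor of a member of $(L \cap U) \cup \Ascr_{i,d}$. That member cannot lie
in $U$. So it is an $i$-alien and equals $Z$, which gives $Z \in L_d$.

{\em Statements (a) and (c) imply (d).} An $i$-atom in $P_d \cap V$ lies in
$[L_d]_i \cap U$, hence in $L$. If $X,Y \in L_d$ and $0 \neq f(X,Y) \in V$,
then $X,Y \in V$ by Lemma~\ref{lm:sub}(3). So $X,Y \in L$ by (a), and
$f(X,Y) \in L$ by {\bf S1}.

{\em Statements (b) and (d) for $d$ imply (a) and (b) for $d+1$.} Let
$X \in L_{d+1}$ and apply Lemma~\ref{lm:std}. If $X \in V$, then $\Bscr$ is
empty and $X \in L$. This proves (a). For (b), if $X \in U$ then
$X \in L \cap U$, and if $X$ is an $i$-alien outside $U$ then
$X \in \Ascr_{i,d+1}$. Otherwise $X$ is an $i$-atom outside $V$. Then
$\{X\} \in \Bscr$, so $X \in P_d$, and therefore $X \in [L_d]_i$. Now use (b)
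for $d$ and $\Ascr_{i,d} \subseteq \Ascr_{i,d+1}$.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:intro}}
$L^*$ is closed under the introduction rules, and $L^* \cap V=L$.
\begin{proof}
The equality follows from Lemma~\ref{lm:stages}(a). The set $L^*$ is a subgroup
and is closed under binary constructors by construction. Applying a symbol of
$\Sigma_i$ to members of $L_d$ gives a member of $[L_d]_i$. If this is an
$i$-atom, it lies in $P_d$. Otherwise it lies in $L_d$ by
Lemma~\ref{lm:stages}(c).
\qed
\end{proof}

By Lemma~\ref{lm:stages}(d), every member of $L^*$ has a standard form as in
Lemma~\ref{lm:std}.

\begin{lemma}[Inversion]
\label{lm:inv}
\begin{enumerate}
\item If $\pub K \in L^*$, then $\pub K \in L$.
\item Let $f$ be a binary constructor and $f(X,Y) \in L^* \setminus L$. Then
$Y \in L^*$. If $f \notin H$, then $X \in L^*$. If $f \in H$, then
$f(X-X',Y) \in L$ for some $X' \in L^*$.
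\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that a member of $L^* \setminus L$ is supported on a block $b$. It lies
outside $V$, so its standard form has $\Bscr=\{b\}$. No $P_d$ contains an atom
$\pub K$, which proves (1). In (2), if $f \notin H$ then $f(X,Y) \in P_d$ for
some $d$, so $X,Y \in L_d$ by {\bf M1}. If $f \in H$, the standard form is
$\ell+f(X',Y)$ with $X',Y \in L^*$, and $f(X-X',Y)=\ell \in L$.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:elim}}
$L^*$ is closed under the elimination rules.
\begin{proof}
We use Lemma~\ref{lm:intro} throughout.

{\em Rule $p_E$.} If $\spr X Y \in L$, use {\bf S2}. Otherwise use
Lemma~\ref{lm:inv}(2).

{\em Rule $f_E$.} Let $f(X,K)$ and $K^f$ lie in $L^*$. Suppose first that
$f(X,K) \in L$. If this message is $0$, then $X=0$. Otherwise $K \in T$ by
Lemma~\ref{lm:sub}(3). Then $K^f \in L$, because $L^* \cap V=L$ if $K^f=K$, and
by Lemma~\ref{lm:inv}(1) if $K^f=\pub K$. So $X \in L$ by {\bf S2}.

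Suppose next that $f(X,K) \notin L$, and apply Lemma~\ref{lm:inv}(2). If
$f \notin H$, it gives $X \in L^*$. If $f \in H$, it gives $X' \in L^*$ with
$f(X-X',K) \in L$. The first case shows that $X-X' \in L$, so $X \in L^*$.

{\em Rule $u_E$.} Let $B=\blind X R$, and let $\sign B K$ and $R$ lie in $L^*$.
We must show that $\sign X K \in L^*$. There are three cases.
\begin{enumerate}
\item Suppose that $\sign B K \in L$. If $B=0$, then $X=0$ and the conclusion
equals this premise. Otherwise, two applications of Lemma~\ref{lm:sub}(3) give
$B \in W$ and $R \in T$. So $R \in L$, and $\sign X K \in L$ by {\bf S2}.

\item Suppose that $\sign B K \notin L$ and $B \in L^*$. Then $K \in L^*$ by
Lemma~\ref{lm:inv}(2), and $X \in L^*$ by closure under $\blindsym_E$. So
$\sign X K \in L^*$.

\item Suppose that $\sign B K \notin L$ and $B \notin L^*$. By
Lemma~\ref{lm:inv}(2), we have $\signsym \in H$ and $K \in L^*$, and there is
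$B' \in L^*$ with
$$
\sign{B-B'}{K} \in L .
$$
Since $B \neq B'$, Lemma~\ref{lm:sub}(3) gives $B-B' \in W$ and $K \in T$. In
particular $K \in L$.

Let $b$ be the block on which the nonzero message $B$ is supported. For every
block $b' \neq b$ we have $B'_{b'}=-(B-B')_{b'} \in W$. So the standard form of
$B'$ is $\ell+Z$, where $\ell \in L$ and $Z$ is either $0$ or the summand
$Z^b$.

We claim that $\ell \in W$. Outside $b$ it agrees with $B'$, whose parts there
lie in $W$. Its atoms in $b$ lie in $U$ and are headed by $\blindsym$, so they
lie in $T$ by Lemma~\ref{lm:sub}(2). This proves the claim. By
Lemma~\ref{lm:sub}(4) and {\bf S1}, we obtain $\sign \ell K \in L$. Therefore
$$
\sign{B-Z}{K} = \sign{B-B'}{K}+\sign \ell K \in L .
$$
As $\sign B K \notin L$, it follows that $Z \neq 0$. If $\blindsym \notin H$,
then $b=\{B\}$, and Lemma~\ref{lm:std} puts $B$ in some $P_d$. This contradicts
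$B \notin L^*$. So $\blindsym \in H$, and $Z=\blind{X'}{R}$ with $X' \in L^*$.
The last displayed message is then $\sign{\blind{X-X'}{R}}{K}$, and case~1
gives $\sign{X-X'}{K} \in L$. Adding $\sign{X'}{K} \in L^*$, we obtain
$\sign X K \in L^*$.
\qed
\end{enumerate}
\end{proof}

\paragraph{\bf Theorem~\ref{thm:local}}
Every message in $V$ that is deducible from $L$ belongs to $L$.
\begin{proof}
By Lemmas~\ref{lm:intro} and~\ref{lm:elim}, the set $L^*$ contains everything
deducible from $L$, and $L^* \cap V=L$.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:linear}}

\paragraph{\bf Proposition~\ref{prop:linear}}
Exhaustive application of the rules of $\Lscr$ computes the messages in $V$
that are deducible from $\Gamma$.
\begin{proof}
The group $V$ is finitely generated and Abelian, so it has no infinite strictly
increasing chain of subgroups, and the process stops. Each rule adds only
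messages deducible from $L$. Hence all members of the final $L$ are deducible
from $\Gamma$. By Theorem~\ref{thm:local}, it remains to show that a subgroup
$L$ which no rule enlarges is saturated.

Condition {\bf S3} holds by $le_i$. For {\bf S1}, let $X,Y \in L$ and
$0 \neq f(X,Y) \in V$. Then $Y \in T$ by Lemma~\ref{lm:sub}(3). If $f \in H$,
the rule $in$ applies. Otherwise $X \in T$ and $f(X,Y) \in U$, so $lc$ applies.

For {\bf S2}, consider an elimination rule with premises in $L$. In $p_E$, and
in $f_E$ with $f \notin H$, the major premise is an atom in $U$ whose arguments
lie in $T$. The other premise, if there is one, is either such an argument or
an atom $\pub K \in L$. In both cases it lies in $U$, so $lc$ applies. In $f_E$
with $f \in H$, either the conclusion is $0$, or $K \in T$ and $out$ applies.

In $u_E$ we may assume that $B=\blind X R \neq 0$, since otherwise the
conclusion is a premise. Then $K,R \in T$. If $\signsym$ and $\blindsym$ both
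lie in $H$, the rule $unblind$ applies. Otherwise the major premise is an atom
and so lies in $U$. Its component $B$ lies in $T$, hence so does $X$. Thus
$\sign X K \in U$, and $lc$ applies.

The last assertion of the proposition follows because $M \in V$ and the rules
are sound.
\qed
\end{proof}

\paragraph{\bf Lemma~\ref{lm:coord}}
Each subgroup rule adds a subgroup $\phi(L \cap \spn(D))$.
\begin{proof}
For $in$, let $D$ be the set of atoms $A \in U$ with $f(A,K) \in U$, and let
$\phi(A)=f(A,K)$. For $out$, let $D$ be the set of atoms $f(A,K) \in U$, and
let $\phi(f(A,K))=A$. For $unblind$, let $D$ be the set of atoms
$\sign{\blind A R}{K} \in U$, and let $\phi$ send such an atom to $\sign A K$.
These maps are injective by {\bf M1}, and their values lie in $U$ by
Lemma~\ref{lm:sub}(2) and~(5). The claim follows from linearity and
Lemma~\ref{lm:sub}(2).
\qed
\end{proof}

We use the following consequences of the polynomial time computation of Hermite
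normal forms~\cite{KB79}. Given generators of a lattice
$\Lambda \subseteq \Zset^q$, one can in polynomial time compute its Hermite
basis, test membership in it, and compute a basis of $\Lambda \cap \Zset^D$ for
any set $D$ of coordinates. For the last task one orders the coordinates
suitably before computing the Hermite form.

\paragraph{\bf Theorem~\ref{thm:main}}
If $m \geq 2$ or $H=\emptyset$, intruder deduction is polynomially reducible to
elementary deduction.
\begin{proof}
We run the process of Proposition~\ref{prop:linear} and finally test whether
$M \in L$. In each round we compute $L \cap U$ by membership tests and try
every rule instance, until one enlarges $L$. There are polynomially many
instances, since each is determined by a rule and at most three members of $U$.

Let $m \geq 2$. Represent $L$ by the Hermite basis of its preimage $\Lambda$ in
$\Zset^q$. Since $\Lambda \supseteq m\Zset^q$, the entries of this basis are
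bounded by $m$. For the same reason, $L \cap \spn(D)$ is the image of
$\Lambda \cap \Zset^D$. By Lemma~\ref{lm:coord}, a round therefore takes time
polynomial in $s$ and $\log m$, apart from oracle calls. Every round but the
last at least doubles $|L|$, and $|V|=m^q$. So there are at most
$q\log_2 m+1$ rounds.

Let $m=0$ and $H=\emptyset$. Only term rules are present, so $L$ is always
generated by $L \cap U$, and we represent it by this set. A round takes
polynomial time and there are at most $|U|+1$ rounds.

In both cases the set $L \cap U$ only grows, so it takes at most $|U|+1$
values. If answers are stored, at most $n|U|$ oracle calls are made for each
value.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:ag}}

\paragraph{\bf Lemma~\ref{lm:div}}
Divisibility of integers given by circuits is coNP-hard.
\begin{proof}
Let $F$ be a Boolean formula built with $\wedge$ and $\neg$ from variables
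$x_1,\ldots,x_k$, $k \geq 1$. Let $p_1,\ldots,p_k$ be the first $k$ odd primes,
and put
$$
N=p_1\cdots p_k, \qquad J=N^N-1, \qquad z_j=N^{N/p_j},
$$
$$
\sigma_j=1+z_j+\cdots+z_j^{p_j-1}, \qquad y_j=(N/p_j)\,N^{N-1}\sigma_j .
$$
Let $I$ be the integer obtained from $F$ by reading $x_j$ as $y_j$, conjunction
as multiplication, and $\neg y$ as $1-y$. The numbers $p_j$ and $\log N$ are
polynomial in $k$. By repeated squaring, a circuit with gates of values $I$ and
$J$ can thus be built in polynomial time. Clearly $J \geq 2$. We show that $J$
divides $I$ if and only if $F$ is unsatisfiable.

Modulo $J$, the number $(N/p_j)N^{N-1}$ is the inverse of $p_j$, and
$z_j^{p_j} \equiv 1$. Hence $z_j\sigma_j \equiv \sigma_j$, so
$\sigma_j^2 \equiv p_j\sigma_j$, and so $y_j^2 \equiv y_j$.

Suppose that $F$ is unsatisfiable. Modulo any prime power dividing $J$, the
only idempotents are $0$ and $1$. So the residues of the $y_j$ form a truth
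assignment, and $I$ is congruent to the value of $F$ under it, which is $0$.
Therefore $J$ divides $I$.

Suppose that an assignment $\epsilon$ satisfies $F$. Let $d$ be the product of
the $p_j$ with $\epsilon(x_j)=0$, and let $\Phi_d$ be the $d$-th cyclotomic
polynomial. Since $|N-\zeta| \geq 2$ for every root of unity $\zeta$, the
integer $\Phi_d(N)$ has a prime divisor $\pi$. Then $\pi$ divides $N^d-1$, and
hence $J$. So $\pi$ divides neither $N$ nor $d$, and $x^d-1$ has no repeated
root modulo $\pi$. It follows that $N$ has order exactly $d$ modulo $\pi$:
otherwise $N$ would be a root of both $\Phi_d$ and $x^{d'}-1$ for a proper
divisor $d'$ of $d$, and the product of these polynomials divides $x^d-1$.

Thus $z_j \equiv 1 \pmod \pi$ if and only if $d$ divides $N/p_j$, that is, if
and only if $\epsilon(x_j)=1$. If $z_j \equiv 1$, then $\sigma_j \equiv p_j$
and $y_j \equiv 1$. If not, $(z_j-1)\sigma_j \equiv 0$ gives $y_j \equiv 0$. So
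$y_j \equiv \epsilon(x_j)$ for all $j$, and $I \equiv 1 \pmod \pi$. Therefore
$J$ does not divide $I$.
\qed
\end{proof}

\paragraph{\bf Theorem~\ref{thm:hard}}
If $m=0$ and $f \in H$, intruder deduction is coNP-hard.
\begin{proof}
Take a circuit $c_1,\ldots,c_r$ and gates $u,v$ with $c_v \geq 2$. We use names
$a_1,a_2,w_1,\ldots,w_r$. Define additive maps on $\Mscr$ by
$$
\alpha(X)=f(X,a_1), \qquad \beta(X)=f(X,a_2), \qquad
\kappa_j=\alpha^{r-j}\beta\alpha^j \quad (1 \leq j \leq r).
$$
The set $\Gamma$ consists of $a_1$, $a_2$, $w_v$ and the following messages:
\begin{itemize}
\item for each gate $c_j=c_k \pm c_l$, the message $w_j-(w_k \pm w_l)$;
\item for each gate $c_j=c_kc_l$, the two messages
$$
\kappa_j(w_1)-\kappa_1(w_1)-w_k
\qquad \mbox{and} \qquad
\kappa_j(w_l)-\kappa_1(w_l)-w_j .
$$
\end{itemize}
Written as a tree, each has size $O(r)$ and has the form required by the
theorem. By Lemma~\ref{lm:div}, it suffices to show that $w_u$ is deducible
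from $\Gamma$ if and only if $c_v$ divides $c_u$.

{\em Divisibility implies deducibility.} Write $X \sim Y$ if $X-Y$ is
deducible. This is a congruence for the group operations. It is preserved by
$\alpha$ and $\beta$, since $a_1,a_2 \in \Gamma$, and hence by
$\lambda_j=\kappa_j-\kappa_1$. We show by induction that $w_j \sim c_jw_1$.
This is clear for $j=1$ and for sums and differences. For a gate $c_j=c_kc_l$,
$$
w_j \sim \lambda_j(w_l) \sim c_l\lambda_j(w_1) \sim c_lw_k \sim c_lc_kw_1 .
$$
If $c_u=tc_v$, then $w_u \sim tc_vw_1 \sim tw_v \sim 0$, so $w_u$ is deducible.

{\em Deducibility implies divisibility.} Let $Q$ be the direct sum of $r$
copies of $(\Zset/c_v\Zset)^2$, indexed by the integers modulo $r$. Let $e$ and
$e'$ be the two unit vectors of copy $0$. Put $\gamma_j=c_k$ if gate $j$ is the
product $c_kc_l$, and $\gamma_j=0$ otherwise; in particular $\gamma_1=0$. Let
$\bar\alpha$ be the automorphism of $Q$ that shifts copy $j$ to copy $j+1$. Let
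$\bar\beta$ act on copy $j$, for $1 \leq j \leq r$, by the matrix
$$
\begin{pmatrix} \gamma_j & 1 \\ 1 & 0 \end{pmatrix}.
$$
Its determinant is $-1$, so $\bar\beta$ is also an automorphism. For
$\bar\kappa_j=\bar\alpha^{r-j}\bar\beta\bar\alpha^j$ we have
$\bar\kappa_j(e)=\gamma_je+e'$, and hence
$$
(\bar\kappa_j-\bar\kappa_1)(e)=\gamma_je .
$$

We define a group homomorphism $\theta:\Mscr \to Q$ by recursion on atoms.
\begin{itemize}
\item $\theta(a_1)=\theta(a_2)=0$ and $\theta(w_j)=c_je$. All other names, and
all atoms $\pub X$, are sent to $e$.
\item For $g \in H$, put $\theta(g(A,K))=\mu_K(\theta(A))$. Here
$\mu_{a_1}=\bar\alpha$, $\mu_{a_2}=\bar\beta$, and $\mu_K$ is the identity for
all other $K$.
\item For a binary constructor $g \notin H$, the atom $g(X,Y)$ is sent to $0$
if $\theta(X)=\theta(Y)=0$, and to $e$ otherwise.
\item An $i$-atom is sent to $0$ if all its $i$-factors are, and to $e$
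otherwise.
\end{itemize}
Then $\theta\kappa_j=\bar\kappa_j\theta$. For a gate $c_j=c_kc_l$, the two
messages in $\Gamma$ are sent to $(\gamma_j-c_k)e$ and $(c_l\gamma_j-c_j)e$,
and both are $0$. The other members of $\Gamma$ are clearly sent to $0$ as
well. So $\Gamma \subseteq \ker\theta$.

We check that $\ker\theta$ is closed under the rules. It is a subgroup. For
$g \in H$, the message $g(X,Y)$ lies in $\ker\theta$ if and only if $X$ does,
because $\mu_Y$ is an automorphism. For a binary constructor $g \notin H$, it
lies in $\ker\theta$ if and only if both $X$ and $Y$ do, because $e \neq 0$.
These two facts give closure under $p_E$, the rules $g_E$, and the introduction
of binary constructors. If $\sign{\blind X R}{K} \in \ker\theta$, they give
$X \in \ker\theta$, and also $K \in \ker\theta$ when $\signsym \notin H$. So
$\sign X K \in \ker\theta$, which is closure under $u_E$. Finally, a message
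lies in $\ker\theta$ if and only if all its $i$-factors do. By {\bf M2}, the
kernel is closed under the symbols of $\Sigma_i$.

If $w_u$ is deducible, we conclude that $c_ue=\theta(w_u)=0$. That is, $c_v$
divides $c_u$.
\qed
\end{proof}

For a lattice $\Lambda \subseteq \Zset^q$, let $\det\Lambda$ be the square root
of the Gram determinant of a basis, with $\det\{0\}=1$. By the Cauchy--Binet
formula, $(\det\Lambda)^2$ is the sum of the squares of the maximal minors of a
basis matrix. In particular $\det\Lambda \geq 1$. We need three standard facts.
\begin{description}
\item[F1] If $\Lambda \subsetneq \Lambda'$ have equal rank, then
$\det\Lambda' \leq \frac12\det\Lambda$.
\item[F2] If $\Lambda$ is generated by vectors of Euclidean norm at most
$t$, where $t \geq 1$, then $\det\Lambda \leq t^q$. This is Hadamard's
inequality, applied to a maximal independent subset of the generators.
\item[F3] From generators of $\Lambda$ one can compute in polynomial time a
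basis whose norms have product at most $2^{q^2}\det\Lambda$~\cite{KB79,LLL82}.
Each vector of this basis then has norm at most $2^{q^2}\det\Lambda$.
\end{description}

\begin{lemma}
\label{lm:det}
For every set $D$ of coordinates,
$\det(\Lambda \cap \Zset^D) \leq \det\Lambda$.
\end{lemma}
\begin{proof}
The quotient $\Lambda/(\Lambda \cap \Zset^D)$ embeds in the lattice on the
other coordinates, so it is free. Hence a basis of $\Lambda \cap \Zset^D$
extends to a basis of $\Lambda$. With the coordinates in $D$ listed first, the
matrix having this basis as its columns has the form
$$
\begin{pmatrix} C_1 & C_2 \\ 0 & C_3 \end{pmatrix},
$$
where $C_1$ is a basis matrix of $\Lambda \cap \Zset^D$ and $C_3$ has full
column rank. Fix a nonzero maximal minor of $C_3$, which is an integer.
Multiplying the maximal minors of $C_1$ by it gives maximal minors of the whole
matrix, on distinct sets of rows. The Cauchy--Binet formula gives the
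inequality.
\qed
\end{proof}

\paragraph{\bf Theorem~\ref{thm:exp}}
For $m=0$, intruder deduction is decidable in exponential time with
polynomially many calls to elementary deduction.
\begin{proof}
Run the procedure from the proof of Theorem~\ref{thm:main}, representing
$L \subseteq \Zset^q$ by a basis as in {\bf F3}. The number of oracle calls is
bounded as before. Let $\delta=\log_2\det L$ and $\tau=q^2+s$. Members of $U$
have norm at most $2^s$. So initially $\delta \leq qs$ by {\bf F2}, and
$\delta+\tau \leq (q+1)\tau$.

A step that enlarges $L$ without raising its rank lowers $\delta$ by at least
$1$, by {\bf F1}. Consider a step that raises the rank. It adds either a member
of $U$ or a lattice $\phi(L \cap \Zset^D)$, and $\phi$ preserves norms. By
Lemma~\ref{lm:det} and {\bf F3}, the new lattice is generated by vectors of
norm at most $2^{\delta+\tau}$. By {\bf F2}, the new value $\delta'$ is at most
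$q(\delta+\tau)$, so $\delta'+\tau \leq (q+1)(\delta+\tau)$.

The rank rises at most $q$ times. Throughout the run, therefore,
$$
\delta+\tau \;\leq\; \Theta := (q+1)^{q+1}\tau \;=\; 2^{s^{O(1)}} .
$$
Since $\delta \geq 0$, there are at most $(q+1)(\Theta+1)$ rounds. The entries
of the stored basis have $O(\Theta)$ bits, so each round takes time polynomial
in $\Theta$.
\qed
\end{proof}

\subsection{Proofs for Section~\ref{sec:examples}}

\paragraph{\bf Corollary~\ref{cor:llt}}
Deduction with distributive encryption is in \textsc{ptime} for exclusive-or,
and is coNP-hard and in \textsc{exptime} for Abelian groups.
\begin{proof}
Take $H=\{\encsym\}$, and let $E_1$ be the empty theory on the free function
symbols. Elementary deduction in $E_1$ is decidable in polynomial time by
recursion over the DAG of the goal.

The extra symbols of $\Nscr$ do not help to derive a sequent in which they do
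not occur. To see this, replace $\sign X K$ and $\blind X K$ by $\spr X K$, and
$\pub K$ by $K$, throughout a derivation. This preserves $\approx_E$, and turns
every rule for signing or blinding into a sequence of pairings and projections.

It remains to normalise the input. The value of a tree of size $t$ is a sum of
at most $t$ atoms, whose coefficients are represented by integers of absolute
value at most $t$. Evaluating bottom-up, each node of the tree creates at most
$t$ new atoms and one new sum. So the DAG of the normal form is computable in
polynomial time. Now apply Theorems~\ref{thm:main}, \ref{thm:hard}
and~\ref{thm:exp}.
\qed
\end{proof}

\end{document}
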